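\documentclass[12pt, letterpaper]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\title{A simple counterexample for locally trivial deformations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miyamoto's theorem that, in every positive characteristic, the locally trivial deformation functor of a curve can fail Schlessinger's condition $(H_1)$. Our curve has a nontrivial locally trivial deformation, although it has none of first order. This is incompatible with $(H_1)$.
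\end{abstract}

\tableofcontents

\section{Introduction}

In what follows, $k$ is an arbitrary field of characteristic $p>0$, and an algebraic scheme is a separated $k$-scheme of finite type.

We are concerned with the functor $\Def'_{X_0}$ of Zariski-locally trivial deformations of an algebraic scheme $X_0$. In characteristic $0$, such functors satisfy Schlessinger's conditions $(H_1)$ and $(H_2)$; see \cite[Section 2]{BGL}. The corresponding question in characteristic $p$ goes back to Flenner and Kosarew \cite[p.~630]{FK}. Miyamoto settled it by finding a singular curve for which $(H_1)$ fails (\cite[Theorem 3.2]{Miy1}, \cite[Theorem 1.1]{Miy2}). We give a simpler proof of his theorem, in the following sharper form:

\begin{theorem}[= Theorem \ref{main}]\label{intro}
Over every field $k$ of characteristic $p>0$, there is an integral projective curve $C_0$ with exactly one singular point such that $\Def'_{C_0}(k[\lambda]/\lambda^2)$ is a single point and $\Def'_{C_0}(k[\lambda]/\lambda^{p+1})$ is not. Consequently, $(H_1)$ fails for $\Def'_{C_0}$.
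\end{theorem}

The two earlier proofs known to us use the curve with charts $k[t^p,t^{p+1}]$ and $k[t^{-2p-1},t^{-2p-2}]$. The proof in \cite{Miy2} rests on an obstruction theory for Hasse--Schmidt derivations. The one in \cite[Sections 2--3]{Miy1} is direct, and is the closest to ours. It describes all lifts of a pair of deformations to a fiber product of artinian rings in terms of gluing automorphisms. It then constrains the global first-order automorphisms of the curve by comparing expansions at the two singular points, and shows that none of them gives a locally trivial lift. We instead choose a curve with $H^1(\Der_k(\mathcal O_{C_0}))=0$. Then \emph{any} nontrivial locally trivial deformation over $k[\lambda]/\lambda^{p+1}$ contradicts $(H_1)$, so there are no lifts to describe and no global automorphisms to determine. Nontriviality is read off from the degree of one Laurent polynomial.

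From \cite{Miy1} we take the idea of regluing two monomial charts over $k[\lambda]/\lambda^{p+1}$, so that an obstruction appears as a $p$-th power. That paper credits \cite[Remark 2.9]{BGL} with pointing out non-liftable automorphisms. A related local phenomenon was observed by Campillo, Greuel and Lossen \cite{CGL}: a nontrivial deformation of a curve singularity can become trivial after a Frobenius base change. Monomial compactifications of the affine line with many infinitesimal symmetries are studied by Hilario and Schr\"oer \cite{HS}. No result of these papers is used in our proofs.

In Section 2, we recall the definitions and two standard facts. In Section 3, we construct $C_0$ and prove Theorem \ref{intro}. Section 4 is a complement, not needed for the theorem. Miyamoto's curve has planar singularities while $C_0$ does not, so we show there that the same degree computation also produces a counterexample in $\mathbb P^2$.

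\section{Preliminaries on deformation functors}

Let $\mathcal A$ be the category of artinian local $k$-algebras with residue field $k$, and put $A_m:=k[\lambda]/\lambda^{m+1}$. For a $k$-algebra $R$ and $A\in\mathcal A$, we write $R_A:=R\otimes_kA$.

\begin{definition}
A \emph{deformation} of an algebraic scheme $X_0$ over $A\in\mathcal A$ is a flat $A$-scheme $X$ with an identification $X\otimes_Ak=X_0$. Isomorphisms of deformations are $A$-isomorphisms inducing the identity of $X_0$. We call $X$ \emph{trivial} if it is isomorphic to $X_0\otimes_kA$, and \emph{locally trivial} if it is trivial on each member of an open cover of $X_0$. The isomorphism classes of locally trivial deformations form the set $\Def'_{X_0}(A)$.
\end{definition}

\begin{definition}[cf.\ {\cite[Theorem 2.11]{Sch}}]
A functor $F:\mathcal A\to(\mathrm{sets})$ satisfies $(H_1)$ if
$$F(A'\times_AA'')\to F(A')\times_{F(A)}F(A'')$$
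is onto for every morphism $A''\to A$ and every \emph{small extension} $A'\to A$, that is, every surjection with one-dimensional kernel.
\end{definition}

\begin{lemma}[cf.\ {\cite[Proposition 1.2.9]{Ser}}]\label{KS}
For an algebraic scheme $X_0$, there is a bijection $\Def'_{X_0}(A_1)\simeq H^1(X_0,\Der_k(\mathcal O_{X_0}))$.
\end{lemma}

\begin{proof}
On any open subset, the automorphisms of the trivial deformation over $A_1$ are the maps $\operatorname{id}+\lambda d$ with $d$ a $k$-derivation, and composing them adds the derivations. Hence gluing data, up to change of trivializations, are \v{C}ech $1$-cocycles of $\Der_k(\mathcal O_{X_0})$ up to coboundaries.
\end{proof}

The next lemma is a special case of an argument of Schlessinger \cite[Section 2]{Sch}.

\begin{lemma}\label{criterion}
Suppose that $F$ satisfies $(H_1)$ and that $F(k)$ and $F(A_1)$ are single points. Then $F(A_m)$ is a single point for every $m$.
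\end{lemma}

\begin{proof}
We use induction on $m\ge1$. We have $A_m\times_{A_{m-1}}k=k\oplus k\lambda^m\simeq A_1$. Thus $(H_1)$ gives a surjection
$$F(A_1)\to F(A_m)\times_{F(A_{m-1})}F(k).$$
Its target is $F(A_m)$, because $F(A_{m-1})$ and $F(k)$ are single points.
\end{proof}

\section{A curve for which $(H_1)$ fails}

Put $n:=p(p+1)$ and consider the following subrings of $T:=k[t,t^{-1}]$:
$$R:=k\oplus kt^n\oplus t^{2n}k[t],\qquad S:=k[t^{-1}].$$
Let $C_0$ be the image of
$$\mathbb P^1\to\mathbb P^{n+1},\qquad t\mapsto(1:t^n:t^{2n}:t^{2n+1}:\dots:t^{3n-1}).$$
This is an integral projective curve. It is covered by the open sets $U=\Spec R$ and $V=\Spec S$ on which the first and the last coordinate, respectively, are nonzero, and $U\cap V=\Spec T$. Since $V\simeq\mathbb A^1$ and $R$ is not normal, $t=0$ is its unique singular point.

\begin{lemma}\label{vanishing}
We have $H^1(C_0,\Der_k(\mathcal O_{C_0}))=0$.
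\end{lemma}

\begin{proof}
Computed on the affine cover $\{U,V\}$, this group is
$$\Der_k(T)/(\Der_k(R)+\Der_k(S)).$$
The space $\Der_k(T)$ is spanned by the $t^i\partial$ with $i\in\mathbb Z$, where $\partial=d/dt$. As $p\mid n$, the derivation $\partial$ kills $1$, $t^n$ and $t^{2n}$, so $\partial(R)\subset t^{2n}k[t]$. Hence $t^i\partial$ preserves $R$ for $i\ge0$. For $i<0$, it preserves $S$.
\end{proof}

Now let $B:=A_p$ and
$$w:=t^{-1}-\lambda t\in T_B.$$
Since $w$ is a unit, $t^{-1}\mapsto w$ defines a $B$-algebra endomorphism $\varphi$ of $T_B$. It is the identity modulo the nilpotent element $\lambda$, so it is an automorphism. In particular, $B[w]=\varphi(S_B)$ is a polynomial ring and $B[w,w^{-1}]=T_B$. Gluing along $\Spec T_B$, we obtain a deformation
$$X:=\Spec R_B\cup\Spec B[w]$$
of $C_0$ over $B$. It is trivial on $U$ and on $V$, hence locally trivial.

\begin{proposition}\label{nontrivial}
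The deformation $X$ is not trivial.
\end{proposition}

\begin{proof}
Suppose that there is a trivialization $\mathcal O_{C_0}\otimes_kB\to\mathcal O_X$. On $U\cap V$ it is a $B$-algebra automorphism $\sigma$ of $T_B$, equal to the identity modulo $\lambda$, such that
$$\sigma(S_B)=B[w],\qquad \sigma(R_B)=R_B.$$
Write $\sigma(t)\equiv t(1+\lambda f)\pmod{\lambda^2}$ with $f\in T$. By the degree of a nonzero element of $T$, we mean the largest exponent occurring in it.

First we use the chart $V$. The element $\sigma(t^{-1})$ lies in $B[w]$ and reduces to $t^{-1}$, so it lies in $w+\lambda B[w]$. Thus, for some $h\in k[t^{-1}]$,
\begin{equation}\label{atV}
t^{-1}(1-\lambda f)\equiv\sigma(t^{-1})\equiv w+\lambda h\pmod{\lambda^2}.
\end{equation}
This gives $f=t^2-th$, so $f$ has degree $2$.

Next we use the chart $U$. As $\lambda^{2p}=0$ in $B$, taking $p$-th powers gives the exact equality $\sigma(t^p)=t^p(1+\lambda^pf^p)$. Since $n/p\equiv1\pmod p$, it follows that
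\begin{equation}\label{atU}
\sigma(t^n)=t^n(1+\lambda^pf^p)^{n/p}=t^n+\lambda^pt^nf^p.
\end{equation}
The left side lies in $R_B=R\oplus\lambda R\oplus\dots\oplus\lambda^pR$. Therefore $t^nf^p$ is an element of $R$ of degree $n+2p$. But $n<n+2p<2n$, and $R$ has no element of such a degree.
\end{proof}

\begin{theorem}\label{main}
The set $\Def'_{C_0}(A_1)$ is a single point and $\Def'_{C_0}(A_p)$ is not. Consequently, $(H_1)$ fails for $\Def'_{C_0}$.
\end{theorem}

\begin{proof}
The first set is a single point by Lemmas \ref{KS} and \ref{vanishing}, and the second is not by Proposition \ref{nontrivial}. Lemma \ref{criterion} now excludes $(H_1)$.
\end{proof}

\begin{remark}
Modulo $\lambda^p$, the automorphism $\varphi$ fixes $t^n$ and preserves $t^{2n}A_{p-1}[t]$, because $\varphi(t)=t/(1-\lambda t^2)$. It therefore preserves $R_{A_{p-1}}$ and trivializes $X\otimes_BA_{p-1}$. So the pair $(X,C_0)$ violates $(H_1)$ along $A_p\to A_{p-1}$, which is the small extension used in \cite[Section 6]{Miy2}.
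\end{remark}

\section{A plane curve for which $(H_1)$ fails}

We keep $S$, $T$ and $B$, and from now on put
$$n:=p(2p+1),\qquad R:=k[t^{n-1},t^n],\qquad w:=t^{-1}-\lambda t^n.$$
The curve $C_1\subset\mathbb P^2$ with equation $y^n=x^{n-1}z$ is parametrized by $(t^n:t^{n-1}:1)$. It is covered by the charts $\{z\ne0\}=\Spec R$ and $\{x\ne0\}=\Spec S$, which meet in $\Spec T$. We define $\varphi$ and $X$ from these data as in Section 3.

\begin{proposition}
Condition $(H_1)$ fails for $\Def'_{C_1}$.
\end{proposition}

\begin{proof}
Modulo $\lambda^p$, the automorphism $\varphi$ fixes $t^n$ and sends $t^{n-1}$ to $t^{n-1}-\lambda t^{2n}$. So it preserves $R_{A_{p-1}}$ and trivializes $X\otimes_BA_{p-1}$.

Suppose that $(H_1)$ holds. Then $X$ is induced by a locally trivial deformation over $B\times_{A_{p-1}}k=k\oplus k\lambda^p\simeq A_1$. By Lemma \ref{KS}, the latter is trivial on both charts, as they are affine. Hence $X$ is isomorphic to $\Spec R_B\cup\Spec B[w']$ for some $w'\in t^{-1}+\lambda^pT$. This gives a $B$-algebra automorphism $\sigma$ of $T_B$, equal to the identity modulo $\lambda$, with $\sigma(R_B)=R_B$ and $\sigma(w')\in B[w]$.

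Define $f$ as before. Since $w'\equiv t^{-1}\pmod{\lambda^2}$, the congruence \eqref{atV} still holds, and now shows that $f=t^{n+1}-th$ has degree $n+1$. Equation \eqref{atU} also holds, so $R$ has an element of degree $(p+1)n+p$. However, a product of $j$ factors from $\{t^{n-1},t^n\}$ has degree at most $(p+1)n$ if $j\le p+1$, and at least $(p+2)(n-1)$ if $j\ge p+2$. The latter number exceeds $(p+1)n+p$ because $n>2p+2$. This is a contradiction.
\end{proof}

\end{document}
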